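\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\del}{\partial}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qt}{/\!\!/}
\DeclareMathOperator{\id}{id}
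\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\tors}{TORS}
\DeclareMathOperator{\gerbes}{GERBES}
\newcommand{\Aut}{\operatorname{\underline{Aut}}}
\newcommand{\Hom}{\operatorname{\underline{Hom}}}

\title{Butterflies and quotient stacks:\\
a direct proof of change of coefficients for gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldrovandi and Noohi showed how to carry a gerbe bound by a crossed module
along a butterfly, and identified this operation with the extension of torsors
along the corresponding morphism of 2-group stacks. We give a short proof of
their theorem over an arbitrary site, including the equivalence between torsors
and gerbes on which its statement depends. The gerbe of a torsor is its quotient
by the degree zero group of the crossed module. On these quotients the two
extensions are related by one explicit functor, natural in the torsor. The
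formula for the change of coefficients on cocycles is a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the main result of Aldrovandi and Noohi's
\emph{Butterflies II} \cite{AN2}. A 2-group stack, or gr-stack, can be presented
by a crossed module of sheaves. Its torsors then have a second description, as
gerbes bound by that crossed module. A morphism of gr-stacks need not come from
a morphism of the chosen presentations, but it is always described by a diagram
of groups called a butterfly. The result in question says what extension of
torsors does to the gerbes, in terms of the butterfly alone.

Our aim is to prove it by writing down the comparison functor.

\subsection{Content of the paper}

Let $F\colon\HH\to\G$ be a morphism of gr-stacks presented by $H_1\to H_0$ and
$G_1\to G_0$. Let $E$ be the middle group of its butterfly. Starting from a gerbe
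$\Q$ bound by $H_\bullet$, Aldrovandi and Noohi form
\[
  \Q'=\Q\times_{\tors(H_0)}\tors(E),
\]
which is bound by $H_1\times G_1\to E$. Debremaeker's extension \cite{De1,De2}
along the projection to $G_\bullet$ turns $\Q'$ into a gerbe $F_+(\Q)$. Their
theorem is that the square
\[
  \xymatrix{
    \tors(\HH)\ar[r]^{F_*}\ar[d]_\Phi & \tors(\G)\ar[d]^\Phi\\
    \gerbes(H_1,H_0)\ar[r]^{F_+} & \gerbes(G_1,G_0)}
\]
commutes up to natural equivalence, its vertical arrows being 2-equivalences.

The proof in \cite{AN2} passes through cohomology. Torsors and gerbes are both
classified by cocycles on hypercovers, the second classification using
2-descent. The functor $\Phi$ is studied by Morita theory and shown to preserve
classes. Then the cocycles produced by $F_*$ and by $F_+$ are calculated
separately and found to agree.

We use none of these steps. The gerbe $\Phi(\X)$ of a $\G$-torsor $\X$ is the
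stack associated to the action groupoid $\X\qt G_0$. If $\Q=\Phi(\Y)$, then $\Q'$
is likewise associated to $\Y\qt E$. An element $e\in E$, with images
$\pi e\in H_0$ and $\jmath e\in G_0$, determines an arrow
$\theta_e\colon F(\pi e)\to\jmath e$. These arrows define a functor
\[
  \Y\qt E\lto F_*(\Y)\qt G_0
\]
which on automorphism groups is the projection $H_1\times G_1\to G_1$. Since
every morphism of bound gerbes is an equivalence, the theorem follows. The
argument also exhibits the naturality of the equivalence, which an equality of
classes does not by itself supply (Remark~\ref{rem:classes}).

The statements we prove, and the construction of $F_+$, belong to \cite{AN2}. For
the crossed module $G\to\operatorname{Aut}(G)$, the equivalence between torsors
and gerbes is Breen's \cite[Proposition 7.3]{Br}. Butterflies come from
\cite{No1,AN1}, and the arrows $\theta_e$ express the description of $E$ as
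$H_0\times_\G G_0$ in \cite{AN1}. Passing between an action and its quotient by
taking a fiber is a standard device, developed for higher groups in \cite{NSS};
we need it only for a sheaf of groups acting on a stack. Related comparisons
are made by Noohi for group cohomology \cite{No2}, and in the smooth setting by
Ginot and Sti\'enon \cite{GS}, Nikolaus and Waldorf \cite{NW}, and Azimi
\cite{Az}. In particular, \cite[\S 2.1]{Az} has Lie groupoid counterparts of the
frames and framed pregerbes used below. Our contribution is to make the whole
comparison on action groupoids, where it reduces to formula~\eqref{eq:Theta}.

\subsection{Organization of the paper}

Section~\ref{sec:recall} fixes the definitions. Section~\ref{sec:gerbes}
describes $\Phi$ as a quotient and proves that it is a 2-equivalence. In
section~\ref{sec:ext} we construct $F_+$, prove the main result
(Theorem~\ref{thm:main}), and deduce the formula on cocycles. We take definitions
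from \cite{AN2}, but assume none of its results.

\subsection{Conventions and notations}
\label{sec:conv}

We work over a site $\mathsf S$. Groups are sheaves of groups, fibered categories
are fibered in groupoids, and functors are Cartesian. Elements and objects are
local sections. All constructions apply over each $\mathsf S/U$ and commute with
restriction, so our statements hold for the fibered 2-categories of torsors and
gerbes. For 2-categories, ``2-functor'' and ``natural'' are meant up to coherent
isomorphism.

Composition is written $\circ$. Juxtaposition denotes a product or an action, so
that $\beta a$ means $\beta\cdot\id_a$. As Mac Lane coherence permits, we omit
associativity and unit constraints, and the structural isomorphisms of an
additive functor.

We use the basic properties of the associated stack
$\mathscr C\to\mathscr C^\sim$ \cite[II, \S 2]{Gi}. This functor is locally
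essentially surjective, and it is fully faithful if $\mathscr C$ is a prestack.
Its formation commutes with finite products. For any stack $\mathscr D$,
restriction is an equivalence from the groupoid of functors
$\mathscr C^\sim\to\mathscr D$ to that of functors $\mathscr C\to\mathscr D$. A
fully faithful, locally essentially surjective functor induces an equivalence
of associated stacks.

\section{Recollections on gr-stacks and their torsors}
\label{sec:recall}

\subsection{Crossed modules and gr-stacks}

A crossed module $G_\bullet$ is a homomorphism $\del\colon G_1\to G_0$ with a
right action of $G_0$ on the group $G_1$, such that
$\del(g^a)=a^{-1}\del(g)a$ and $g^{\del g'}=g'^{-1}gg'$. Its gr-stack $\G$
consists of pairs $\gamma=(R,t)$, where $R$ is a right $G_1$-torsor and
$t\colon R\to G_0$ satisfies $t(rg)=t(r)\del g$. Arrows are maps of torsors
commuting with $t$. With the left action $gr=rg^{t(r)}$, the product is
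$(R\wedge^{G_1}R',tt')$. Contracted product with $R$ also defines a right action
$P\mapsto P\gamma$ of $\G$ on $\tors(G_1)$.

We regard $a\in G_0$ as the object $(G_1,\ g\mapsto a\,\del g)$, and identify
$a\otimes b$ with $ab$ by $1\wedge1\mapsto1$. For $r\in R$, let
\[
  \theta_r\colon(R,t)\lto t(r)
\]
be the unique arrow sending $r$ to $1$. Every arrow from $(R,t)$ to an object of
the form $a$ is $\theta_r$ for exactly one $r$. By uniqueness,
\begin{equation}\label{eq:theta}
  \theta_{r\wedge r'}=\theta_r\otimes\theta_{r'},\qquad
  \theta_{\rho(r)}\circ\rho=\theta_r
\end{equation}
for any arrow $\rho$ out of $(R,t)$. Viewing $g\in G_1$ as a section of the unit
object gives an arrow $\ul g=\theta_g\colon1\to\del g$, and
\begin{equation}\label{eq:rules}
  \ul g\otimes\ul{g'}=\ul{gg'},\qquad \ul g\,a=a\,\ul{g^a}.
\end{equation}
The arrows $a\to b$ are the $a\ul g$, one for each $g$ with $b=a\,\del g$.

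The objects $a$ thus form a strict monoidal prestack $\mathsf G$ with
$\mathsf G^\sim=\G$. By section~\ref{sec:conv}, an action of $\mathsf G$ on a stack
extends to $\G$, and the same goes for equivariant functors and transformations.

\subsection{Butterflies and weak morphisms}

A \emph{butterfly} from $H_\bullet$ to $G_\bullet$ is a commutative diagram of groups
\begin{equation}\label{eq:butterfly}
  \vcenter{\xymatrix@R-1pc{
    H_1\ar[dd]_\del\ar[dr]^\kappa && G_1\ar[dl]_\imath\ar[dd]^\del\\
    & E\ar[dl]^\pi\ar[dr]_\jmath\\
    H_0 && G_0}}
\end{equation}
in which $1\to G_1\to E\to H_0\to1$ is exact, $\jmath\kappa=1$, and
\begin{equation}\label{eq:equivariance}
  \kappa(h^{\pi e})=e^{-1}\kappa(h)e,\qquad
  \imath(g^{\jmath e})=e^{-1}\imath(g)e.
\end{equation}
The images of $\kappa$ and $\imath$ therefore commute. The map
$(h,g)\mapsto\kappa(h)\imath(g)$ and the action
$(h,g)^e=(h^{\pi e},g^{\jmath e})$ define a crossed module
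$E_\bullet\colon H_1\times G_1\to E$, which projects to $H_\bullet$ and to
$G_\bullet$.

The additive functor $F\colon\HH\to\G$ of the butterfly is determined by its
values on $\mathsf H$, which are
\[
  F(b)=(\pi^{-1}(b),\jmath),\qquad F(b\ul h)\colon e\longmapsto e\,\kappa(h).
\]
Its constraints $F(b)F(b')\simeq F(bb')$ and $1\simeq F(1)$ are given by the
multiplication of $E$ and by $\imath$. Every additive functor is isomorphic to one
of this form \cite[Theorem 4.3.1]{AN1}.

Each $e\in E$ is a section of $F(\pi e)$, so it gives
$\theta_e\colon F(\pi e)\to\jmath e$. From \eqref{eq:theta} and the definition of
$\ul g$ we read off
\begin{equation}\label{eq:three}
  \theta_{e'e}=\theta_{e'}\otimes\theta_e,\qquad
  \theta_{\imath g}=\ul g,\qquad
  \theta_{\kappa h}\circ F(\ul h)=\id.
\end{equation}
These three identities are all that the comparison will use about $F$.

\subsection{Torsors and contracted products}
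\label{sec:torsors}

We follow \cite[\S 6]{Br}. A \emph{$\G$-torsor} is a locally non-empty stack $\X$
with a right $\G$-action such that every orbit functor $\gamma\mapsto x\gamma$ is
an equivalence. A morphism is a functor $v$ with natural isomorphisms
$\varphi\colon v(x\gamma)\to v(x)\gamma$ respecting products and the unit. A
2-morphism is a natural transformation respecting $\varphi$. For an arrow
$\beta\colon x\to x'\gamma$ we put
\[
  \beta^v=\varphi\circ v(\beta)\colon v(x)\lto v(x')\gamma.
\]

Let $\G$ act on the right on $\X$ and on the left on $\mathscr Z$. The
\emph{contracted product} $\X\wedge^\G\mathscr Z$ is the stack associated to the
following fibered category. Its objects are pairs $(x,z)$. An arrow
$(x,z)\to(x',z')$ is a class $[\alpha,\gamma,\delta]$, with
$\alpha\colon x\to x'\gamma$ and $\delta\colon\gamma z\to z'$. The relation and
the composition are
\begin{align}
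  [(x'\rho)\circ\alpha,\ \gamma',\ \delta]
    &=[\alpha,\ \gamma,\ \delta\circ(\rho z)]
      \qquad(\rho\colon\gamma\to\gamma'),\label{eq:relation}\\
  [\alpha',\gamma',\delta']\circ[\alpha,\gamma,\delta]
    &=[(\alpha'\gamma)\circ\alpha,\ \gamma'\gamma,\
       \delta'\circ(\gamma'\delta)].\label{eq:composition}
\end{align}

The extension of an $\HH$-torsor $\Y$ is $F_*(\Y)=\Y\wedge^\HH\G$, where $\HH$ acts
on $\G$ through $F$, and $\G$ acts by right multiplication on the second factor.
It is a torsor, since locally it is $\HH\wedge^\HH\G\simeq\G$. A morphism $v$ acts
on it by $(y,\gamma)\mapsto(vy,\gamma)$ and
$[\beta,\eta,\delta]\mapsto[\beta^v,\eta,\delta]$.

\section{Gerbes bound by a crossed module}
\label{sec:gerbes}

\subsection{Frames}

Given a functor $\mu\colon\PP\to\tors(G_0)$, we call a section $s\in\mu(x)$ a
\emph{frame} of $x$. We write $fs$ for $\mu(f)(s)$.

\begin{definition}
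A \emph{$G_\bullet$-pregerbe} is a locally non-empty, locally connected prestack
$\PP$ with a functor $\mu\colon\PP\to\tors(G_0)$ and group isomorphisms
$k_s\colon G_1\to\Aut(x)$, one for each frame $s$ of each object $x$. These must
commute with restriction and satisfy, for all $f\colon x\to x'$,
\begin{align}
  k_{sa}(g^a)&=k_s(g),\tag{B1}\\
  f\circ k_s(g)&=k_{fs}(g)\circ f,\tag{B2}\\
  k_s(g)\,s&=s\,\del g.\tag{B3}
\end{align}
If $\PP$ is a stack, it is a \emph{gerbe bound by $G_\bullet$}, or
\emph{$G_\bullet$-gerbe}.

A \emph{morphism} is a functor $L$ with a natural isomorphism
$\lambda\colon\mu(x)\to\mu(Lx)$ such that $L(k_s(g))=k_{\lambda s}(g)$. A
\emph{2-morphism} is a natural transformation $\xi\colon L\Rightarrow L'$ such
that $\xi_x(\lambda s)=\lambda's$.
\end{definition}

For stacks this is Debremaeker's definition, as used in \cite[\S 5.2]{AN2}.
Indeed, (B1) says that $s\wedge g\mapsto k_s(g)$ defines an isomorphism
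$\mu(x)\wedge^{G_0}G_1\to\Aut(x)$. Then (B2) says that it is natural in $x$, and
(B3) that it is compatible with $\del$.

In this form, $k$ is an isomorphism between two functors to the stack of sheaves
of groups. Hence both $\mu$ and $k$ extend to $\PP^\sim$, which is a
$G_\bullet$-gerbe because the axioms are local. Morphisms from $\PP$ to a
$G_\bullet$-gerbe, and their 2-morphisms, extend in the same way.

\begin{lemma}\label{lem:rigid}
Every morphism of $G_\bullet$-pregerbes induces an equivalence of the associated
$G_\bullet$-gerbes.
\end{lemma}
\begin{proof}
Frames exist locally, so $L$ is an isomorphism on automorphism sheaves. As
$\Hom(x,x')$ is a torsor under $\Aut(x)$, it follows that $L$ is fully faithful.
It is locally essentially surjective because its source is locally non-empty and
its target locally connected. So $L^\sim$ is an equivalence of stacks, and
$\lambda^{-1}$ makes an adjoint inverse into an inverse morphism.
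\end{proof}

Call a pregerbe \emph{framed} if $\mu$ takes values in the one-object prestack
spanned by the trivial torsor $G_0$. Then $\mu(f)$ is left multiplication by an
element of $G_0$, which we also denote $\mu(f)$. Write $k_x$ for the isomorphism
attached to the frame $1$ of $x$. By (B1) it determines all the others, and the
remaining axioms become
\begin{equation}\label{eq:framed}
  k_{x'}(g)\circ f=f\circ k_x(g^{\mu(f)}),\qquad \mu(k_x(g))=\del g.
\end{equation}

\begin{example}\label{ex:trivial}
The prestack $\mathrm BG_1$ with one object and automorphism group $G_1$ is framed
by $\mu=\del$ and $k=\id$. Its associated stack is the trivial $G_\bullet$-gerbe
$\tors(G_1)$, with $\mu(P)=P\wedge^{G_1}G_0$.
\end{example}

\subsection{The quotient of a torsor}

Let $\X$ be a $\G$-torsor. The \emph{action groupoid} $\X\qt G_0$ is the prestack
with the same objects as $\X$ whose arrows $x\to x'$ are pairs $(a,\beta)$, with
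$a\in G_0$ and $\beta\colon x\to x'a$. They compose by
\begin{equation}\label{eq:action}
  (a',\beta')\circ(a,\beta)=(a'a,\ (\beta'a)\circ\beta).
\end{equation}
A morphism of torsors $v$ acts by $(a,\beta)\mapsto(a,\beta^v)$. A 2-morphism
$\xi$ gives the transformation with components $(1,\xi_x)$.

\begin{lemma}\label{lem:quotient}
The formulas $\mu(a,\beta)=a$ and $k_x(g)=(\del g,x\ul g)$ make $\X\qt G_0$ a
framed $G_\bullet$-pregerbe, 2-functorially in $\X$.
\end{lemma}
\begin{proof}
The orbit functors are equivalences. Hence any two objects are locally
isomorphic in $\X\qt G_0$, and each arrow $x\to xa$ of $\X$ is $x\ul g$ for a
unique $g$ with $\del g=a$. So $k_x$ is bijective. It is a homomorphism by the
first rule in \eqref{eq:rules}. For $f=(a,\beta)$, the second rule gives
\[
  k_{x'}(g)\circ f
  =\bigl(\del(g)a,\ (x'\ul g\,a)\circ\beta\bigr)
  =\bigl(a\,\del(g^a),\ (x'a\,\ul{g^a})\circ\beta\bigr)
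  =f\circ k_x(g^a).
\]
This proves \eqref{eq:framed}. Finally, $(x\ul g)^v=v(x)\ul g$ by naturality of
$\varphi$.
\end{proof}

The 2-functor of \cite[\S 5.6]{AN2} is
\[
  \Phi(\X)=\tors(G_1)\wedge^\G\X^o,
\]
where $\X^o$ is $\X$ with the left action $\gamma\cdot x=x\gamma^{-1}$. It is
equipped with $\mu(P,x)=P\wedge^{G_1}G_0$. An arrow $[\alpha,(R,t),\delta]$ acts on
this torsor by $\alpha$ followed by $\id\wedge t$, and $k$ comes from the map
$\Aut(P)\to\Aut(P,x)$, $\alpha\mapsto[\alpha,1,\id]$.

\begin{lemma}\label{lem:Phi}
The assignment $x\mapsto(G_1,x)$ identifies $\Phi(\X)$ with the $G_\bullet$-gerbe
$(\X\qt G_0)^\sim$, naturally in $\X$.
\end{lemma}
\begin{proof}
Consider an arrow $[\alpha,\gamma,\delta]\colon(G_1,x)\to(G_1,x')$, with
$\gamma=(R,t)$. The map $\alpha$ amounts to a section $r\in R$, and $\delta$
amounts to an arrow $\beta\colon x\to x'\gamma$. There is exactly one isomorphism
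from the pointed object $(\gamma,r)$ to one of the form $(a,1)$, namely
$\theta_r$. By \eqref{eq:relation}, therefore,
\[
  [\alpha,\gamma,\delta]\longmapsto\bigl(t(r),\ (x'\theta_r)\circ\beta\bigr)
\]
is a bijection onto the arrows of $\X\qt G_0$. On the representatives with
$(\gamma,r)=(a,1)$, rule \eqref{eq:composition} is \eqref{eq:action}, and $\mu$
takes the value $a$. The automorphism $1\mapsto g$ of $G_1$ has $\gamma=1$ and
$r=g$, so it corresponds to $(\del g,x\ul g)$. A morphism $v$ replaces $\beta$ by
$\beta^v$ on both sides. Since every $G_1$-torsor is locally trivial, the lemma
follows.
\end{proof}

\subsection{Gerbes vs.\ torsors}

For a $G_\bullet$-gerbe $\PP$, let $\Fr(\PP)$ be the stack of pairs $(x,s)$, where
$s$ is a frame of $x$. Its arrows are the $f\colon x\to x'$ with $fs=s'$. In other
words, it is the fiber of $\mu$ over the trivial torsor.

\begin{lemma}\label{lem:frames}
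$\Fr(\PP)$ is a $\G$-torsor, and $\Phi(\Fr(\PP))\simeq\PP$ naturally in $\PP$.
\end{lemma}
\begin{proof}
Let $\mathsf G$ act by
\[
  (x,s)a=(x,sa),\qquad fa=f,\qquad (x,s)(a\ul g)=k_{sa}(g).
\]
By (B3), the last arrow goes from $(x,sa)$ to $(x,sa\,\del g)$. By (B2), it is
natural in $(x,s)$ and $k_{sa\del g}(g')\circ k_{sa}(g)=k_{sa}(gg')$. So we have a
functor $\Fr(\PP)\times\mathsf G\to\Fr(\PP)$. It is strictly unital and
associative. Indeed, associativity can be checked on arrows one variable at a
time, and only the middle variable imposes a condition. That condition is
$k_{sa}(g)=k_{sab}(g^b)$, which is (B1). A morphism $(L,\lambda)$ induces the
strictly equivariant functor $(x,s)\mapsto(Lx,\lambda s)$, and a 2-morphism keeps
its components.

The $k_{sa}(g)$ are all the automorphisms of $x$, and such an automorphism takes
$sa$ to $sb$ exactly when $b=a\,\del g$. Thus the orbit functor $a\mapsto(x,sa)$
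is fully faithful. It is locally essentially surjective because $\PP$ is locally
connected and $\mu(x)$ is a torsor. As objects and frames exist locally,
$\Fr(\PP)$ is a $\G$-torsor.

An arrow $(x,s)\to(x',s')$ of $\Fr(\PP)\qt G_0$ is a pair $(a,f)$ with $fs=s'a$.
Hence
\[
  (x,s)\longmapsto x,\qquad (a,f)\longmapsto f,\qquad \lambda(1)=s
\]
defines a morphism of pregerbes $\Fr(\PP)\qt G_0\to\PP$, strictly natural in
$\PP$. Apply Lemmas~\ref{lem:rigid} and~\ref{lem:Phi}.
\end{proof}

The inverse used in \cite{AN2} is the stack $\Psi(\PP)=\Eq(\tors(G_1),\PP)$ of
equivalences of $G_\bullet$-gerbes. Each $\gamma=(R,t)$ gives a self-equivalence
$P\mapsto P\gamma$ of the trivial gerbe, with $\lambda$ inverse to $\id\wedge t$.
Precomposition with these is a left action of $\G$, and $\Psi(\PP)$ carries the
opposite right action.

\begin{proposition}\label{prop:equiv}
$\Phi$ and $\Psi$ are quasi-inverse 2-equivalences between $\tors(\G)$ and
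$\gerbes(G_1,G_0)$.
\end{proposition}
\begin{proof}
A morphism $\mathrm BG_1\to\PP$ is just an object $x$ with a frame $s=\lambda(1)$:
the functor must be $g\mapsto k_s(g)$, and $\lambda$ is then natural by (B3). By
(B2), a 2-morphism is just an arrow preserving the frames. So, by
Example~\ref{ex:trivial} and Lemma~\ref{lem:rigid}, evaluation at the trivial
torsor is an equivalence of stacks $\Psi(\PP)\to\Fr(\PP)$.

Now consider the functor
\[
  c\colon\X\lto\Psi\Phi(\X),\qquad x\longmapsto\bigl(P\mapsto(P,x)\bigr).
\]
It is equivariant by means of the canonical arrows
$[\id,\gamma,\id]\colon(P\gamma,x)\to(P,\gamma\cdot x)$, which $\mu$ sends to
$\id\wedge t$. It is natural in $\X$, since $\Phi(v)(P,x)=(P,vx)$. Followed by
evaluation, it becomes the functor $\X\to\Fr(\Phi(\X))$, $x\mapsto(x,1)$. This is
fully faithful, since the arrows of $\X\qt G_0$ preserving the frame $1$ are the
$(1,\beta)$. It is locally essentially surjective, since $(a,\id_{xa})$ is an arrow
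$(xa,1)\to(x,a)$. Hence $c$ is an equivariant equivalence.

Together with Lemma~\ref{lem:frames} this gives
$\Psi\simeq\Psi\Phi\Fr\simeq\Fr$, compatibly with the actions. So $\Psi$ takes
values in torsors, $\Psi\Phi\simeq\id$, and $\Phi\Psi\simeq\Phi\Fr\simeq\id$.
\end{proof}

\section{Extension of gerbes along a butterfly}
\label{sec:ext}

Fix a butterfly \eqref{eq:butterfly}, with additive functor $F\colon\HH\to\G$. We
first check that the construction of \cite[\S 6.3]{AN2} yields a
$G_\bullet$-gerbe, and then compare it with $F_*$.

\subsection{Construction of the extension}

Let $\Q$ be an $H_\bullet$-gerbe and $\Q'=\Q\times_{\tors(H_0)}\tors(E)$. An object
of this stack is a triple $(x,P,\sigma)$, where $x\in\Q$, $P$ is an $E$-torsor,
and $\sigma\colon P\to\mu(x)$ is $\pi$-equivariant. An arrow is a pair
$(f,\alpha)$ with $\sigma'\circ\alpha=\mu(f)\circ\sigma$.

\begin{lemma}\label{lem:lift}
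$\Q'$ is an $E_\bullet$-gerbe, 2-functorially in $\Q$, with $\mu(x,P,\sigma)=P$ and
\[
  k_p(h,g)=\bigl(k_{\sigma(p)}(h),\ p\mapsto p\,\kappa(h)\imath(g)\bigr).
\]
\end{lemma}
\begin{proof}
An object $x$ with a frame $s$ lifts to $(x,E,\ e\mapsto s\,\pi e)$, so $\Q'$ is
locally non-empty. Given two objects, choose locally $f\colon x\to x'$ and
$p\in P$. Since $\pi$ is an epimorphism, locally $f\sigma(p)=\sigma'(p')$ for some
$p'$. Then $(f,\ p\mapsto p')$ is an arrow, so $\Q'$ is locally connected.

By (B3) for $\Q$, the automorphisms of $(x,P,\sigma)$ are the pairs
$(k_{\sigma(p)}(h),\ p\mapsto pe)$ with $\pi e=\del h$. This condition means that
$e=\kappa(h)\imath(g)$ for a unique $g$, so $k_p$ is an isomorphism. Axiom (B3)
holds by definition, and (B2) holds in each component. Axiom (B1) follows from
(B1) for $\Q$ and \eqref{eq:equivariance}. A morphism $(L,\lambda)$ acts by
$(x,P,\sigma)\mapsto(Lx,P,\lambda\circ\sigma)$, and a 2-morphism $\xi$ by
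$(\xi_x,\id_P)$.
\end{proof}

Next let $\R$ be any $E_\bullet$-pregerbe. By (B1), the subgroup
$N_z=k_p(H_1\times1)$ of $\Aut(z)$ does not depend on the local frame $p$. By (B2),
conjugation by an arrow $z\to z'$ carries $N_z$ to $N_{z'}$. So the sheaves
$\Hom(z,z')/N_z$ define a prestack $\R/H_1$ with the same objects as $\R$. By (B3)
and $\jmath\kappa=1$, the functor $z\mapsto\mu(z)\wedge^EG_0$ descends to it. Let
$k_{p\wedge a}(g^a)$ be the class of $k_p(1,g)$; this is well defined by (B1). The
three axioms pass to the quotient, so $\R/H_1$ is a $G_\bullet$-pregerbe. The
construction is 2-functorial because morphisms preserve the groups $N_z$.

The gerbe $(\R/H_1)^\sim$ is Debremaeker's extension along
$E_\bullet\to G_\bullet$, as already noted in \cite[\S 6.3]{AN2}. That extension is
defined by pushing out each torsor $\Hom(z,z')$ along
$\Aut(z)\to\mu(z)\wedge^EG_1$ and taking the associated stack, and this
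homomorphism is an epimorphism with kernel $N_z$.

\begin{definition}
The \emph{extension along the butterfly} is the 2-functor
\[
  F_+\colon\gerbes(H_1,H_0)\lto\gerbes(G_1,G_0),\qquad F_+(\Q)=(\Q'/H_1)^\sim.
\]
\end{definition}

\begin{remark}
In the same way $(\R/G_1)^\sim$ is the extension along $E_\bullet\to H_\bullet$.
The projection $\Q'/G_1\to\Q$, with $\lambda$ induced by $\sigma$, is a morphism of
$H_\bullet$-pregerbes. The functor $z\mapsto(z,\mu(z),\ p\mapsto p\wedge1)$ is a
morphism of $E_\bullet$-pregerbes $\R\to((\R/G_1)^\sim)'$. By
Lemma~\ref{lem:rigid}, $\Q\mapsto\Q'$ is therefore quasi-inverse to this
extension. Thus $F_+$ follows the fraction
$H_\bullet\leftarrow E_\bullet\to G_\bullet$.
\end{remark}

\subsection{Comparison with the extension of torsors}

\begin{theorem}[{Aldrovandi--Noohi \cite[\S\S 6.3--6.4]{AN2}}]\label{thm:main}
There is an equivalence of $G_\bullet$-gerbes
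\[
  F_+(\Phi(\Y))\simeq\Phi(F_*(\Y)),
\]
natural in the $\HH$-torsor $\Y$. Consequently the 2-functors $F_+$ and
$F_{**}=\Phi F_*\Psi$ are equivalent.
\end{theorem}
\begin{proof}
Identify $\Phi(\Y)$ with $(\Y\qt H_0)^\sim$ by Lemma~\ref{lem:Phi}. Let $\Y\qt E$
be the full sub-prestack of $\Phi(\Y)'$ on the objects $(y,E,\pi)$, for $y\in\Y$.
An arrow in it consists of an arrow $(b,\beta)$ of $\Y\qt H_0$ and left
multiplication by some $e\in E$ with $\pi e=b$. So the arrows $y\to y'$ are the
pairs $(e,\beta)$ with $\beta\colon y\to y'\,\pi e$, and they compose as in
\eqref{eq:action}. By Lemma~\ref{lem:lift}, $\Y\qt E$ is a framed
$E_\bullet$-pregerbe with
\[
  \mu(e,\beta)=e,\qquad k_y(h,g)=(\kappa(h)\imath(g),\ y\ul h).
\]

Define $\Theta\colon\Y\qt E\to F_*(\Y)\qt G_0$ by
\begin{equation}\label{eq:Theta}
  \Theta(y)=(y,1),\qquad
  \Theta(e,\beta)=\bigl(\jmath e,\ [\beta,\pi e,\theta_e]\bigr).
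\end{equation}
The bracket is an arrow from $(y,1)$ to $(y',\jmath e)=(y',1)\,\jmath e$, as
required. By \eqref{eq:action} and \eqref{eq:composition},
\[
  \Theta(e',\beta')\circ\Theta(e,\beta)
  =\bigl(\jmath(e'e),\
    [(\beta'\,\pi e)\circ\beta,\ \pi(e'e),\ \theta_{e'}\otimes\theta_e]\bigr).
\]
So $\Theta$ is a functor, by the first identity in \eqref{eq:three}. The other two
identities, together with \eqref{eq:relation} for $\rho=\ul h$, give
\begin{align*}
  \Theta(k_y(1,g))&=\bigl(\del g,\ [\id,1,\ul g]\bigr)=k_{(y,1)}(g),\\
  \Theta(k_y(h,1))&=\bigl(1,\ [y\ul h,\del h,\theta_{\kappa h}]\bigr)
    =\bigl(1,\ [\id,1,\theta_{\kappa h}\circ F(\ul h)]\bigr)=\id.
\end{align*}
Also $\mu(\Theta(e,\beta))=\jmath e$. Thus the inclusion and $\Theta$ induce
morphisms of $G_\bullet$-pregerbes
\[
  \Phi(\Y)'/H_1\longleftarrow(\Y\qt E)/H_1\lto F_*(\Y)\qt G_0.
\]
By Lemma~\ref{lem:rigid}, both become equivalences on associated stacks. The outer
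terms become $F_+(\Phi(\Y))$ and $\Phi(F_*(\Y))$.

It remains to check naturality, which can be done before passing to associated
stacks. In each construction a morphism $v$ of $\HH$-torsors replaces $y$ by $vy$
and $\beta$ by $\beta^v$, and leaves all other entries unchanged. The inclusion
and \eqref{eq:Theta} commute strictly with this substitution. A 2-morphism $\xi$
has components $(1,\xi_y)$ in $\Y\qt E$. The inclusion sends these to
$((1,\xi_y),\id_E)$, and $\Theta$ sends them to $(1,[\xi_y,1,\id])$. These are its
components on the two outer terms. This proves the first assertion.

By Proposition~\ref{prop:equiv}, it follows that
$F_+\simeq F_+\Phi\Psi\simeq\Phi F_*\Psi$.
\end{proof}

\subsection{Induced map on non-abelian cohomology}

Let $U_\bullet$ be a hypercover and $\Q$ an $H_\bullet$-gerbe. Suppose given an
object $x$ with a frame $s$ over $U_0$, and an arrow $f\colon d_0^*x\to d_1^*x$
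over $U_1$. The \emph{cocycle} of these data is the pair $b\in H_0(U_1)$,
$h\in H_1(U_2)$ defined by
\[
  f(d_0^*s)=(d_1^*s)\,b,\qquad d_1^*f=d_2^*f\circ d_0^*f\circ k_s(h).
\]
In the second formula $s$ is pulled back from the last vertex. After refining
the hypercover \cite[V, 7.3.2]{SGA}, we may assume that $b=\pi e$ for some
$e\in E(U_1)$.

\begin{proposition}
There is a unique $g\in G_1(U_2)$ such that
\[
  d_1^*e=d_2^*e\;d_0^*e\;\kappa(h)\,\imath(g).
\]
The pair $(\jmath e,g)$ is a cocycle of $F_+(\Q)$, and hence of $F_{**}(\Q)$.
\end{proposition}
\begin{proof}
In $\Q'$ take the object $(x,E,\sigma)$ with $\sigma(1)=s$, its frame $1$, and the
arrow $f'=(f,\ 1\mapsto e)$. By Lemma~\ref{lem:lift},
$d_1^*f'=d_2^*f'\circ d_0^*f'\circ k_1(h',g)$ for a unique pair $(h',g)$. The first
component of this equation gives $h'=h$, and the second is the displayed
formula. In $\Q'/H_1$ the same data have cocycle $(\jmath e,g)$. The equivalence of
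Theorem~\ref{thm:main} carries them to $F_{**}(\Q)$ without changing the cocycle.
\end{proof}

\begin{remark}\label{rem:classes}
Theorem~\ref{thm:main} is stronger than the agreement of the maps on classes.
Over the point, gerbes bound by $1\to\mathbb Z/2$ amount to
$\mathbb Z/2$-torsors, so they form a single class. The identity and the trivial
endomorphism of $\mathbb Z/2$ therefore induce the same map on classes. They
induce inequivalent 2-functors, since only the first is an equivalence.
\end{remark}

\end{document}
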